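\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amsthm,amsmath,amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\slk}{\operatorname{sl}}
\newcommand{\cd}{\bar d}
\newcommand{\ep}{\varepsilon}

\title{Degree sequence optimization is hard beyond the fully graphic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ vertices has a list of at most two admissible degrees. We show that it is NP-complete to decide whether some simple graph meets all the lists. In particular, minimizing $\sum_i f_i(\deg v_i)$ over all graphs on $n$ vertices is NP-hard. This settles the complexity of degree sequence optimization over the complete graph, which was left open by Deza, Levin, Meesum and Onn, and by Deza and Onn.

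We also locate the onset of hardness. With degrees restricted to $[\alpha n,\beta n]$, both problems are polynomial if $(\beta-\alpha)^2\le 4\alpha(1-\beta)$, and NP-hard otherwise. This curve is the boundary of the fully graphic regions. Finally, we refute Onn's conjecture on line sum optimization (unless $\mathrm P=\mathrm{NP}$), and we confirm the conjecture that realizing a partition adjacency matrix is NP-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a given sequence is the degree sequence of a simple graph can be read off from the Erd\H os--Gallai inequalities. A natural next question is how to \emph{choose} a graphic sequence when every vertex has its own preferences. In \textbf{degree sequence optimization} we are given functions $f_1,\dots,f_n\colon\{0,\dots,n-1\}\to\mathbb Z$, and we look for a simple graph on $v_1,\dots,v_n$ that minimizes $\sum_i f_i(\deg v_i)$.

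Deza, Levin, Meesum and Onn \cite{DLMO} introduced this problem and solved it in polynomial time for identical functions. If the graph must be a subgraph of a given host, the problem is NP-hard, because the host can carry the wiring of a reduction. In the original problem the host is complete, so there is no wiring, and feasibility depends only on the multiset of chosen degrees. Deza and Onn \cite{DO} singled out this case as open, and Onn \cite{Onn21} conjectured that its analogue for $0/1$ matrices is polynomial. To our knowledge neither question has been resolved.

Our construction has a parallel in work on a different subject. In their study of $P$-stability, Erd\H os, Lippner, Nevo and Soukup \cite{ELNS} use hinge-flips to drive a graph into a \emph{hostile configuration}. This is a rigid pattern, built on a clique and an independent set, which certifies that a nearby sequence is not graphic. Our building block is a similar pattern, given by a nearly tight Erd\H os--Gallai inequality. We stack many such patterns inside one sequence, and adjust separately how far each of them is from being violated. This forces a prescribed system of inequalities on the chosen degrees.

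\textbf{Our main result is that degree sequence optimization is NP-hard, even if we only ask to meet a list of at most two degrees at each vertex.} \textbf{We also determine the degree ranges for which it is hard:} they are exactly those strictly beyond the boundary of the fully graphic regions studied in \cite{EMS,ELNS}.

Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:old} reviews earlier work, and Section~\ref{sec:new} states our theorems. They are proved in Sections~\ref{sec:hard}, \ref{sec:dich} and~\ref{sec:pam}.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Slack and hostile pairs} Let $d$ be an integer sequence indexed by an $n$-element set $V$. The \textbf{co-degree} of $v$ is $\cd_v=n-1-d_v$. We write $d(S)=\sum_{v\in S}d_v$ and $x^+=\max(x,0)$. The \textbf{slack} of a pair of disjoint sets $S,T\subseteq V$ is
\begin{equation}\label{eq:slack}
\slk(S,T)=\cd(S)+d(T)-|S|\,|T|.
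\end{equation}
We use the Erd\H os--Gallai theorem in the following standard form.

\begin{theorem}[\cite{EG}, see \cite{MP}]\label{tm:EG}
An integer sequence is graphic if and only if its sum is even and $\slk(S,T)\ge0$ for all disjoint, possibly empty, sets $S,T$.
\end{theorem}

Let $R=V\setminus(S\cup T)$. In a realization, write $e$ for numbers of edges and $\bar e$ for numbers of non-edges. Then
\begin{equation}\label{eq:count}
\slk(S,T)=2\bar e(S)+\bar e(S,R)+2e(T)+e(T,R).
\end{equation}
So the slack is zero exactly when $S$ is a clique completely joined to $R$, and $T$ is an independent set with no edge to $R$. This is the pattern formed by the sets $K',Y',R'$ of a hostile configuration in \cite{ELNS}. Accordingly, we call a pair of negative slack \textbf{hostile}.

\paragraph{Degree lists} In the \textbf{degree list problem} we are given sets $L_1,\dots,L_n\subseteq\{0,\dots,n-1\}$, and we ask for a simple graph with $\deg v_i\in L_i$ for all $i$. This is the general factor problem for the complete graph. It is in NP. It is also a special case of degree sequence optimization: let $f_i$ be $0$ on $L_i$ and $1$ elsewhere.

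For rational $0<\alpha<\beta<1$, the \textbf{$(\alpha,\beta)$-restriction} of either problem admits only graphs with all degrees in $[\alpha n,\beta n]$. A set of sequences is \textbf{fully graphic} if all its members with even sum are graphic.

\subsection{Previous results}\label{sec:old}

The main tractable cases known so far are the following.
\begin{enumerate}[(R1)]
\item (Cornu\'ejols \cite{Cor}) The degree list problem is polynomial, for any host graph, if no list has a gap of two or more consecutive values.
\item (Deza, Levin, Meesum, Onn \cite{DLMO}) Degree sequence optimization is polynomial if all the functions are equal. See \cite{Onn24} for a later treatment.
\item (Deza, Onn \cite{DO}) It is polynomial, for any host graph, if all the functions are convex.
\item (Onn \cite{Onn21}) In \textbf{column sum optimization} one seeks a $0/1$ matrix with prescribed row sums that minimizes $\sum_j f_j(c_j)$, where $c_j$ is the $j$th column sum. This is polynomial if the functions are equal, or if the row sums are bounded.
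\end{enumerate}
The hardness results of \cite{Cor,DO} need a host graph that is part of the input. In \textbf{line sum optimization} the row sums are also free and have their own cost functions. Onn \cite{Onn21} conjectured that even this more general problem is polynomial, and further special cases were solved in \cite{KO}.

A related question concerns \textbf{partition adjacency matrices}, introduced by Czabarka. Here we are given all degrees, a partition of the vertices into classes, and the number of edges within each class and between any two classes. We ask for a simple graph with these data. Special cases are solved in \cite{EHIM,CSTW}, and the general problem was conjectured to be NP-complete, see \cite{EHIM}.

Some of our ingredients have clear precedents. Reductions that force structure through a tight degree inequality appear in discrete tomography \cite{CD,DGM} and, for hypergraphs, in \cite{DLMO}. The padding in Section~\ref{sec:dich} is a Tyshkevich product \cite{Tys}. Such products are used to plant half-graphs in \cite{JMS,ELNS}. Mikl\'os \cite{Mik} uses a similar padding, with the same parameters $(\alpha,\beta)$, for bipartite realizability.

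\subsection{New results}\label{sec:new}

\begin{theorem}\label{tm:main}
The degree list problem is NP-complete, even if every list has at most two elements.
\end{theorem}

\begin{corollary}
Degree sequence optimization is NP-hard, even for functions with values in $\{0,1\}$.
\end{corollary}

The sequences of length $n$ with entries between $c_2$ and $c_1$ form a fully graphic set whenever $(c_1-c_2+1)^2\le4c_2(n-1-c_1)$, and this is essentially sharp \cite{EMS,ELNS}. The limiting form of this inequality separates the easy ranges from the hard ones.

\begin{theorem}\label{tm:dich}
Let $0<\alpha<\beta<1$ be rational.
\begin{enumerate}[(i)]
\item If $(\beta-\alpha)^2\le4\alpha(1-\beta)$, then the $(\alpha,\beta)$-restriction of degree sequence optimization is solvable in polynomial time.
\item Otherwise the $(\alpha,\beta)$-restriction of the degree list problem is NP-complete, even for lists with at most two elements.
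\end{enumerate}
\end{theorem}

The last two theorems decide the two conjectures mentioned above.

\begin{theorem}\label{tm:column}
Column sum optimization is NP-hard. Hence line sum optimization is not solvable in polynomial time, unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{theorem}\label{tm:pam}
Realizability of a partition adjacency matrix is NP-complete, even if every class has three vertices.
\end{theorem}

\section{Lists of two degrees are NP-complete}\label{sec:hard}

This section proves Theorem~\ref{tm:main} through two intermediate problems. Section~\ref{sec:chain} shows that degree lists can simulate certain systems of inequalities. Section~\ref{sec:forcing} shows that these inequalities can be forced to hold with equality, and Section~\ref{sec:wires} uses the resulting equations to encode \textsc{3-Partition}. Section~\ref{sec:apply} derives Theorem~\ref{tm:column}. All numbers in the intermediate problems are written in unary.

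\begin{definition}\label{df:ramp}
A \textbf{ramp system} consists of $K$ \textbf{items} $(x_i,y_i)$ and $C$ \textbf{checkpoints} $(t_c,s_c)$ with integer \textbf{budgets} $b_c$. All coordinates are positive integers. We require $t_1<\dots<t_C$ and $s_1<\dots<s_C$, and also $x_i<t_C$ and $y_i<s_C$ for all $i$.

A \textbf{choice} declares each item \textbf{early} or \textbf{late}. Its \textbf{load} at checkpoint $c$ is
\[
\lambda_c=\sum_{i\text{ early}}(t_c-x_i)^+ +\sum_{i\text{ late}}(s_c-y_i)^+ .
\]
The system is \textbf{feasible} if some choice has $\lambda_c\le b_c$ for every $c$.
\end{definition}

\begin{lemma}\label{lem:sim}
From a ramp system one can construct, in polynomial time, degree lists with at most two elements each, which are realizable if and only if the system is feasible.
\end{lemma}

\begin{lemma}\label{lem:ramp}
Feasibility of ramp systems is NP-hard.
\end{lemma}

Theorem~\ref{tm:main} follows at once from these two lemmas.

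\subsection{Proof of Lemma~\ref{lem:sim}: a chain of nearly hostile pairs}\label{sec:chain}

Let $N$ be the maximum of $K$, $t_C$, $s_C$ and all $|b_c|$, and let $M=16N^2$. Put $t_0=s_0=0$ and $b_0=-\frac12$. There will be $n=M(s_C+t_C)+K$ vertices.

For $1\le c\le C$ we create two blocks of vertices.
\begin{itemize}
\item The block $A_c$ has $M(s_c-s_{c-1})$ vertices, each of co-degree $M(t_{c-1}+t_c)/2$.
\item The block $B_c$ has $M(t_c-t_{c-1})$ vertices, each of degree $M(s_{c-1}+s_c)/2$.
\end{itemize}
Let $S_c=A_1\cup\dots\cup A_c$ and $T_c=B_1\cup\dots\cup B_c$, so that $|S_c|=Ms_c$ and $|T_c|=Mt_c$. At this stage every pair $(S_c,T_c)$ has slack zero, because
\[
(s_c-s_{c-1})\frac{t_{c-1}+t_c}2+(t_c-t_{c-1})\frac{s_{c-1}+s_c}2=s_ct_c-s_{c-1}t_{c-1}.
\]
A hinge-flip moves one unit of degree from one vertex to another. Moving a unit from $A_c$ to $A_{c+1}$ changes the slack of $(S_c,T_c)$ and of no other pair in the chain, so these slacks can be tuned independently. We make all adjustments at once. For every $c$, we add the integer $2(b_c-b_{c-1})$ to the co-degrees of $M/2$ vertices of $A_c$.

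Every block vertex receives the one-element list given by its degree, with one exception. A single vertex of $A_1$ may also take a co-degree that is larger by $1$. It will serve to correct the parity. Finally, item $i$ becomes a vertex with the list
\[
\{\,n-1-Mx_i,\ \ My_i\,\}.
\]
The first value is the larger one, and it stands for ``early''. The second stands for ``late''.

Fix a selection $d$ from the lists, and with it a choice. Let $\epsilon\in\{0,1\}$ be the extra co-degree of the exceptional vertex. Call the vertices of $S_C$ and the early items \textbf{high}, and all others \textbf{low}. Let their numbers be $h\ge Ms_C$ and $\ell\ge Mt_C$. No co-degree was changed by more than $6N$, and $6N+K<M/2$. Therefore
\begin{equation}\label{eq:window}
Mt_{c-1}+K<\cd_v<Mt_c\qquad(v\in A_c).
\end{equation}
Also, high vertices have co-degree at most $\ell-2$, and low vertices have degree at most $h-2$. Since $n=h+\ell$, this says that
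\begin{equation}\label{eq:sep}
d_v\ge h+1\ \text{ for high }v,\qquad \cd_u\ge\ell+1\ \text{ for low }u.
\end{equation}

Let $E$ be a set of early items, let $F$ be a set of late items, and let $1\le c\le C$. Expanding \eqref{eq:slack} gives
\begin{equation}\label{eq:corner}
\slk(S_c\cup E,\,T_c\cup F)=M\Big(b_c+\tfrac12-\sum_{i\in E}(t_c-x_i)-\sum_{i\in F}(s_c-y_i)\Big)+\epsilon-|E|\,|F|.
\end{equation}

\paragraph{A realization gives a feasible choice} Suppose $d$ is graphic. Apply \eqref{eq:corner} to the early items with $x_i<t_c$ and the late items with $y_i<s_c$. The slack is nonnegative, so $\lambda_c\le b_c+\frac12+\frac1M$. As $\lambda_c$ and $b_c$ are integers, $\lambda_c\le b_c$.

\paragraph{A feasible choice gives a realization} Given a feasible choice, pick $\epsilon$ so that the degree sum is even. Let $(S,T)$ be a pair of minimum slack. By Theorem~\ref{tm:EG} it is enough to show that this slack is nonnegative.

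We first show that all of $S$ is high and all of $T$ is low. Suppose $u\in S$ is low. Deleting $u$ from $S$ cannot lower the slack, so $|T|\ge\cd_u\ge\ell+1$ by \eqref{eq:sep}. Thus $T$ contains a high vertex $v$. Exchanging $u$ and $v$ changes the slack by $2(d_u-d_v)<0$, a contradiction. In the same way, a high vertex $v\in T$ forces $|S|\ge d_v\ge h+1$. Then $S$ contains a low vertex, which we have just excluded.

We have $\slk(S,T)=\cd(S)+\sum_{u\in T}(d_u-|S|)$. So we may replace $T$ by the set of low vertices of degree less than $|S|$, without increasing the slack. The degree is constant on each $B_c$ and increases with $c$. Hence now $T=T_c\cup F$ for some $0\le c\le C$ and some set $F$ of late items. In particular $Mt_c\le|T|\le Mt_c+K$.

Similarly, we may then replace $S$ by the set of high vertices of co-degree less than $|T|$. By \eqref{eq:window}, this set is $S_c\cup E$ for some set $E$ of early items.

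If $c=0$, then $|T|\le K<M$, so $S$ is empty and the slack is $d(T)\ge0$. If $c\ge1$, then \eqref{eq:corner} shows that the slack is at least
\[
M\big(b_c+\tfrac12-\lambda_c\big)-K^2\ge M/2-K^2>0. \qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:ramp}: forcing equalities}\label{sec:forcing}

\begin{definition}\label{df:shift}
An instance of the \textbf{shift problem} consists of the following data.
\begin{itemize}
\item Positive integers $u_1,\dots,u_K$ and $J$.
\item Integers $0=\tau_0<\dots<\tau_m$ with $\tau_c-\tau_{c-1}\ge2$ and $u_i+J<\tau_m$. The sets $\{\tau_{c-1}+1,\dots,\tau_c\}$ are the \textbf{cells}.
\item For each cell, a \textbf{count} $\nu_c$ and a \textbf{sum} $\Sigma_c$. These satisfy $\sum_c\nu_c=K$ and $\sum_c\Sigma_c=\sum_iu_i+JQ$ for an integer $0\le Q\le K$.
\end{itemize}
A choice puts $p_i=u_i$ (item $i$ is early) or $p_i=u_i+J$ (item $i$ is late). It is a \textbf{solution} if, for every $c$, exactly $\nu_c$ of the $p_i$ lie in cell $c$ and their sum is $\Sigma_c$.
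\end{definition}

\begin{lemma}\label{lem:shift}
The shift problem is NP-hard.
\end{lemma}

We prove this in Section~\ref{sec:wires}. Here we express the shift problem by inequalities alone, using a convex change of scale.

Let $\theta_0=0$ and $D=2m-1$. Let $\theta_1<\dots<\theta_D$ be the numbers $\tau_1,\ \tau_1+1,\ \dots,\ \tau_{m-1},\ \tau_{m-1}+1,\ \tau_m$. Let $X$ be the continuous function on $[0,\theta_D]$ with $X(0)=0$ and with slope $j$ on $[\theta_{j-1},\theta_j]$. It is increasing, and it maps integers to integers that are at most $D\theta_D$. Put
\[
g_j(u)=\big(X(\theta_j)-X(u)\big)^+\qquad(1\le j\le D).
\]
On each cell $c$ the function $g_j$ is affine, say $g_j(u)=\gamma_{jc}+\delta_{jc}u$, with integer coefficients. Define
\[
b_j=\sum_{c=1}^m(\gamma_{jc}\nu_c+\delta_{jc}\Sigma_c).
\]

\begin{lemma}\label{lem:force}
A choice is a solution if and only if at most $Q$ items are late and $\sum_ig_j(p_i)\le b_j$ for all $j$. In that case all these inequalities are equalities.
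\end{lemma}

\begin{proof}
A solution has $\sum_ip_i=\sum_c\Sigma_c$, so exactly $Q$ items are late. It also has $\sum_ig_j(p_i)=b_j$, by the definition of $b_j$.

For the converse, let $\mu_j=\frac1j-\frac1{j+1}$ for $j<D$, and $\mu_D=\frac1D$. These weights are positive, and $\sum_{j\ge k}\mu_j=\frac1k$. On $[\theta_{k-1},\theta_k]$ the function $g_j$ has slope $-k$ if $j\ge k$, and slope $0$ otherwise. Every $g_j$ vanishes at $\theta_D$. Hence
\[
\sum_j\mu_jg_j(u)=\theta_D-u\qquad(0\le u\le\theta_D).
\]
Comparing coefficients on each cell gives $\sum_j\mu_jb_j=K\theta_D-\sum_c\Sigma_c$. If at most $Q$ items are late, it follows that
\[
\sum_j\mu_j\sum_ig_j(p_i)=K\theta_D-\sum_ip_i\ \ge\ K\theta_D-\sum_iu_i-JQ=\sum_j\mu_jb_j .
\]
So none of the inequalities $\sum_ig_j(p_i)\le b_j$ can be strict.

The functions on $\{1,\dots,\tau_m\}$ that are affine on every cell form a space of dimension $2m$. The $2m$ functions $g_1,\dots,g_D$ and $1$ belong to it. They are linearly independent, because the largest integers at which they are nonzero are all different. So they form a basis.

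For each basis function $g$, we have shown that $\sum_ig(p_i)$ has the value prescribed by the counts and sums. (For $g=1$ this is $\sum_c\nu_c=K$.) By linearity the same holds for the indicator function of cell $c$, and for $u$ times this indicator. Thus the choice is a solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ramp} from Lemma~\ref{lem:shift}]
Take the items $(x_i,y_i)=(X(u_i),X(u_i+J))$. For $1\le j\le D$ take the checkpoint $(X(\theta_j),X(\theta_j))$ with budget $b_j$. The load there is $\sum_ig_j(p_i)$.

Let $t=X(\theta_D)+1$ and $\Lambda=Kt+1$. Add a last checkpoint $(t,t+\Lambda)$ with budget $\Lambda Q+Kt$. Its load is $\Lambda$ times the number of late items, plus $\sum_i(t-X(p_i))$. The latter sum lies in $[0,Kt]$. So this budget is respected exactly when at most $Q$ items are late.

By Lemma~\ref{lem:force}, the ramp system is feasible if and only if the shift instance has a solution. All numbers are polynomially bounded.
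\end{proof}

\subsection{Proof of Lemma~\ref{lem:shift}: wires and crossings}\label{sec:wires}

We are given positive integers $a_1,\dots,a_p$ with sum $qB$. We must decide whether they can be distributed into $q$ bins, each with sum $B$. This contains \textsc{3-Partition}, so it is NP-hard with unary input \cite{GJ}. We may assume $q\le p$. Let $a=\max_ia_i$.

\paragraph{The schedule} Arrange $k=pq$ \textbf{slots} in a row, and give each a weight. Initially there are $p$ consecutive groups of $q$ slots, and every slot of group $i$ has weight $a_i$. The first slot of each group is \textbf{active}. Let $z^0\in\{0,1\}^k$ record the active slots.

We perform $R\le k+k^2$ transpositions of adjacent slots, in two phases.
\begin{itemize}
\item In Phase 1 we treat the groups one by one. Within a group we transpose its slots $1$ and $2$, then $2$ and $3$, and so on, up to $q-1$ and $q$. This leaves the weights unchanged.
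\item In Phase 2 we use adjacent transpositions to carry the $j$th slot of group $i$ to position $(j-1)p+i$, for all $i$ and $j$.
\end{itemize}
Let $w^r_\kappa$ be the weight at position $\kappa$ after $r$ transpositions. At the end, the row consists of $q$ consecutive \textbf{bins} of $p$ slots, each with the weights $a_1,\dots,a_p$.

\paragraph{The instance} Let $L=2a+2$ and $J=kL$. For $0\le r\le R+1$, position $\kappa$ of \textbf{round} $r$ is the set of $L$ consecutive integers that starts at
\[
\pi(r,\kappa)=rJ+(\kappa-1)L+1.
\]
For $0\le r\le R$ and every $\kappa$ we create two items, at $\pi(r,\kappa)$ and at $\pi(r,\kappa)+w^r_\kappa$. Together they form the \textbf{wire} $(r,\kappa)$. A late item moves to the same position of the next round.

The cells are as follows. We identify a cell with its set $Z$ of positions.
\begin{itemize}
\item In round $0$ each position $\kappa$ is a cell, with count $1$ and sum $\pi(0,\kappa)+w^0_\kappa z^0_\kappa$.
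\item In round $r$, for $1\le r\le R$, the two positions of the $r$th transposition form one cell. Every other position is a cell by itself. The cell $Z$ has count $2|Z|$ and sum $\sum_{\kappa\in Z}\big(2\pi(r,\kappa)+w^{r-1}_\kappa\big)$.
\item In round $R+1$ each bin $Z$ is a cell, with count $p$ and sum $\sum_{\kappa\in Z}\big(\pi(R+1,\kappa)+w^R_\kappa\big)-B$.
\end{itemize}
The counts add up to $2k(R+1)$, which is the number of items. The sums add up to $\sum_iu_i+Jk(R+1)$, because $\sum_\kappa w^0_\kappa z^0_\kappa=qB$. So this is a valid instance, with $Q=k(R+1)$, and it has polynomial size.

Call a wire \textbf{split} if exactly one of its items is early. The \textbf{state} $z^r_\kappa$ of a split wire is $1$ if the early item is the larger one, and $0$ otherwise. A split wire contributes the two points
\begin{equation}\label{eq:wire}
\pi(r,\kappa)+w^r_\kappa z^r_\kappa\qquad\text{and}\qquad\pi(r+1,\kappa)+w^r_\kappa(1-z^r_\kappa).
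\end{equation}

\begin{lemma}\label{lem:wires}
A choice is a solution if and only if every wire is split, the states in round $0$ are given by $z^0$, and
\begin{align}
\sum_{\kappa\in Z}w^r_\kappa z^r_\kappa&=\sum_{\kappa\in Z}w^{r-1}_\kappa z^{r-1}_\kappa&&\text{for each cell $Z$ of each round }1\le r\le R,\label{eq:cons}\\
\sum_{\kappa\in Z}w^R_\kappa z^R_\kappa&=B&&\text{for each bin }Z.\label{eq:bins}
\end{align}
\end{lemma}

\begin{proof}
If all wires are split, then all counts are correct. By \eqref{eq:wire}, the conditions on the sums are then exactly the listed ones. It remains to show that in a solution all wires are split. We use induction on $r$. In round $0$ this follows from the counts.

Let $1\le r\le R$, and let $Z$ be a cell of round $r$. By induction, round $r-1$ sends exactly $|Z|$ points into this cell. So exactly $|Z|$ items of its own wires are early. If $|Z|=1$ we are done.

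Let $Z=\{\kappa,\kappa+1\}$, and put $P=\pi(r,\kappa)+\pi(r,\kappa+1)$. By \eqref{eq:wire} and the prescribed sum, the two early items add up to $P+\sum_{\iota\in Z}w^{r-1}_\iota z^{r-1}_\iota$. This lies in $[P,P+2a]$. But the two items of wire $(r,\kappa)$ add up to at most $P-L+a<P$, and those of wire $(r,\kappa+1)$ to more than $P+L>P+2a$. So each of the two wires has one early item.
\end{proof}

Call a wire in state $1$ active. For a one-position cell, \eqref{eq:cons} says that the state is copied. Now consider a transposition of the weights $w$ and $w'$.
\begin{itemize}
\item If $w\ne w'$, then $0$, $w$, $w'$ and $w+w'$ are distinct. So \eqref{eq:cons} says that each state travels with its weight.
\item If $w=w'$, then \eqref{eq:cons} says that the two states are either kept in place or exchanged, and both options are allowed.
\end{itemize}
In all cases the multiset of active weights is preserved. So in a solution it equals $\{a_1,\dots,a_p\}$ in round $R$, and \eqref{eq:bins} distributes it into $q$ bins of sum $B$.

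Conversely, suppose such a distribution is given, and let $a_i$ lie in bin $j(i)$. In Phase 1, exchange the states in the first $j(i)-1$ transpositions of group $i$, and keep them in the others. This moves the active state of the group to its slot $j(i)$. In Phase 2, let all states travel with their slots. Then \eqref{eq:cons} and \eqref{eq:bins} hold, so we have a solution.

This proves Lemma~\ref{lem:shift}, and with it Theorem~\ref{tm:main}. \qed

\subsection{An application}\label{sec:apply}

\begin{proof}[Proof of Theorem~\ref{tm:column}]
Take an instance of the shift problem, and use the notation of Section~\ref{sec:forcing}, with $g_0=0$ and $b_0=0$. The matrix has $K$ columns and $X(\theta_D)$ rows. The rows are divided into consecutive bands, where band $j$ has $h_j=X(\theta_j)-X(\theta_{j-1})$ rows. We prescribe a total of
\[
\rho_j=Kh_j-b_j+b_{j-1}
\]
ones for band $j$. This total is spread over the rows of the band as evenly as possible, with the larger row sums first. Let $f_i$ be $0$ at $X(u_i)$, $1$ at $X(u_i+J)$, and $Q+1$ elsewhere. We claim that a matrix of cost at most $Q$ exists if and only if the instance has a solution.

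Given a solution, let
\[
e_{ij}=\min\big(X(p_i),X(\theta_j)\big)-\min\big(X(p_i),X(\theta_{j-1})\big)=h_j-g_j(p_i)+g_{j-1}(p_i).
\]
Then $0\le e_{ij}\le h_j$ and $\sum_je_{ij}=X(p_i)$. By Lemma~\ref{lem:force}, also $\sum_ie_{ij}=\rho_j$. Fill band $j$ column by column, going through its rows cyclically and placing $e_{ij}$ ones in column $i$. This gives the prescribed row sums, at cost $Q$. In particular, if some $\rho_j$ is outside $[0,Kh_j]$, then there is no solution, and the reduction outputs a fixed no-instance.

Conversely, a matrix of cost at most $Q$ has column sums $X(p_i)$ for some choice with at most $Q$ late items. Its first $X(\theta_j)$ rows contain $KX(\theta_j)-b_j$ ones. Column $i$ holds at most $\min(X(p_i),X(\theta_j))=X(\theta_j)-g_j(p_i)$ of them. Hence $\sum_ig_j(p_i)\le b_j$ for all $j$, and the choice is a solution by Lemma~\ref{lem:force}.

Line sum optimization contains column sum optimization, since the row functions can penalize all row sums except the prescribed ones.
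\end{proof}

\section{Hardness begins at the fully graphic boundary}\label{sec:dich}

We now prove Theorem~\ref{tm:dich}. Squaring shows that
\[
(\beta-\alpha)^2\le4\alpha(1-\beta)\iff\sqrt\alpha+\sqrt{1-\beta}\ge1 .
\]
On one side of this curve there is room for a pair of slack zero that encloses an arbitrary instance. On the other side, and on the curve itself, a hostile pair is determined up to boundedly many vertices.

\subsection{Beyond the boundary}

\begin{proof}[Proof of Theorem~\ref{tm:dich}(ii)]
Fix a rational $\xi$ with $\sqrt\alpha<\xi<1-\sqrt{1-\beta}$, and let $\eta=1-\xi$. Then $\xi^2>\alpha$ and $\eta^2>1-\beta$.

Take an instance of Theorem~\ref{tm:main} on a set $R$ of $n_0$ vertices. Choose $N=O(n_0)$, divisible by the square of the denominator of $\xi$, such that $n=N+n_0$ satisfies $\xi^2N\ge\alpha n$ and $\eta^2N\ge(1-\beta)n$. Add a set $S$ of $\xi N$ vertices of co-degree $\eta^2N$, and a set $T$ of $\eta N$ vertices of degree $\xi^2N$. Increase all entries of the lists of $R$ by $|S|$. Every list entry now lies between $\xi^2N$ and $n-1-\eta^2N$, hence in $[\alpha n,\beta n]$.

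We have $\slk(S,T)=(\xi\eta^2+\eta\xi^2-\xi\eta)N^2=0$. By \eqref{eq:count}, in any realization $R$ is completely joined to $S$ and has no edge to $T$. So the graph induced on $R$ meets the original lists.

Conversely, take a graph on $R$ that meets the original lists. Make $S$ a clique and join it completely to $R$. Between $S$ and $T$ add a bipartite graph with degrees $\xi\eta N$ on $S$ and $\xi^2N$ on $T$. Such a biregular graph exists, because both sides have degree sum $\xi^2\eta N^2$, and neither degree exceeds the size of the opposite side. The result meets the new lists.
\end{proof}

\subsection{Up to the boundary}

Assume $\sqrt\alpha+\sqrt{1-\beta}\ge1$. Then there is a rational $0<\xi<1$ such that $\alpha\ge\xi^2$ and $1-\beta\ge\eta^2$, where $\eta=1-\xi$. (In the case of equality, $\sqrt\alpha=(\alpha+\beta)/2$ is rational.)

Let $\ep=\xi\eta/2$ and $\Gamma=\eta^{-2}+\ep^{-1}$. Call a vertex \textbf{central} if $|d_v-\xi n|\le\ep n$. Otherwise call it \textbf{upper} if $d_v>\xi n$, and \textbf{lower} if $d_v<\xi n$.

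\begin{lemma}\label{lem:boundary}
Let $n$ be large in terms of $\xi$, and let all entries of $d$ lie in $[\alpha n,\beta n]$. Suppose that $d$ has a hostile pair. Then there are at most $\Gamma$ central vertices. Moreover, in a pair $(S,T)$ of minimum slack, $S$ contains all upper vertices and $T$ contains all lower vertices.
\end{lemma}

\begin{proof}
Let $(S,T)$ have minimum slack. Put $s=|S|$, $t=|T|$, $r=n-s-t$ and
\[
\Delta=\sum_{v\in S}(\cd_v-\eta^2n+1)+\sum_{v\in T}(d_v-\xi^2n).
\]
Every term of $\Delta$ is nonnegative. Using $\xi+\eta=1$, we obtain
\[
\slk(S,T)=(\eta s-\xi t)^2+r(\eta^2s+\xi^2t)+\Delta-s .
\]
The slack is negative, so each of the first three terms is less than $s\le n$. The second term gives $r<\eta^{-2}$. The first then gives $s=\xi n+O(\sqrt n)$ and $t=\eta n+O(\sqrt n)$. A central vertex of $S\cup T$ contributes at least $\ep n$ to $\Delta$. Hence there are at most $r+\ep^{-1}\le\Gamma$ central vertices.

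For large $n$, an upper vertex $v$ has $d_v>s$ and $\cd_v<t$. If $v\in T$, then deleting it from $T$ lowers the slack. If $v\notin S\cup T$, then adding it to $S$ lowers the slack. So $v\in S$. In the same way, a lower vertex has $d_v<s$ and $\cd_v>t$, and must lie in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:dich}(i)]
Bounded $n$ is handled by exhaustive search. For large $n$, define the \textbf{summary} of a sequence to consist of the following data:
\begin{itemize}
\item the parity of its sum;
\item the number of upper vertices and their degree sum;
\item the number of lower vertices and their degree sum;
\item the multiset of central degrees, or just a flag if there are more than $\Gamma$ of them.
\end{itemize}
The summary decides in polynomial time whether the sequence is graphic. Indeed, by Theorem~\ref{tm:EG} and Lemma~\ref{lem:boundary}, if the flag is set then only the parity matters. If it is not set, we must also test at most $3^\Gamma$ pairs, and their slacks can be computed from the summary.

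There are polynomially many summaries. The summary of $d_1,\dots,d_{i+1}$ is determined by that of $d_1,\dots,d_i$ together with $d_{i+1}$. So dynamic programming over the vertices finds a cheapest sequence for every summary. We take the cheapest graphic one, and realize it by the Havel--Hakimi algorithm.
\end{proof}

\section{Partition adjacency matrices are NP-complete}\label{sec:pam}

The argument is again that a weighted degree count can hold only with equality, and that this leaves a controlled amount of freedom. We reduce from the following problem.

\begin{theorem}[P\'alv\"olgyi \cite{Pal}]\label{tm:pal}
Given a simple graph $G$ and integers $o(v),i(v),u(v)\ge0$, it is NP-complete to decide whether some of the edges can be oriented so that each vertex $v$ has $o(v)$ outgoing, $i(v)$ incoming and $u(v)$ undirected edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{tm:pam}]
Membership in NP is clear. In an instance of Theorem~\ref{tm:pal} we may assume that $o(v)+i(v)+u(v)=\deg_G(v)$ for all $v$, and that $\sum_vo(v)=\sum_vi(v)$. Otherwise the answer is no.

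For each vertex $v$ of $G$ create a class $\{v_0,v_1,v_2\}$ with the degrees
\[
d(v_2)=2\deg_G(v)+o(v),\qquad d(v_1)=\deg_G(v)+u(v),\qquad d(v_0)=i(v).
\]
Prescribe four edges between the classes of $v$ and $w$ if $vw\in E(G)$. Prescribe no other edges.

Give the pair $v_aw_b$ the weight $a+b$. In any realization, the total weight of the edges is
\[
\sum_v\big(2d(v_2)+d(v_1)\big)=\sum_v\big(5\deg_G(v)+2o(v)+u(v)\big)=12\,|E(G)|.
\]
Four edges between two classes weigh at most $4+3+3+2=12$. So equality holds for every $vw\in E(G)$. The four edges are therefore $v_2w_2$, $v_2w_1$, $v_1w_2$, and exactly one of
\[
v_2w_0,\qquad v_1w_1,\qquad v_0w_2 .
\]
Read these three options as ``oriented from $v$ to $w$'', ``undirected'' and ``oriented from $w$ to $v$''. The forced edges contribute $2\deg_G(v)$, $\deg_G(v)$ and $0$ to the degrees of $v_2$, $v_1$ and $v_0$. So the prescribed degrees are met exactly when $v$ has $o(v)$ outgoing, $u(v)$ undirected and $i(v)$ incoming edges. Thus the realizations correspond bijectively to the required partial orientations.
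\end{proof}

\section{Future directions}

Our reduction uses polynomially many different lists, while (R2) deals with a single cost function. It would be interesting to know how the complexity grows with the number of distinct functions. Theorem~\ref{tm:dich} restricts only the smallest and the largest degree. The regions of \cite{ELNS} also fix the degree sum, and one may ask whether their fully graphic boundary again separates the easy cases from the hard ones. Finally, Theorem~\ref{tm:column} uses a cost to count the late items. We have not determined the complexity of the version in which the row sums are prescribed and the columns merely have lists.

\end{document}
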